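\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\def\Y{\mathcal{Y}}
\def\Q{\mathcal{Q}}
\def\W{\mathcal{W}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Critical Dimension for Ground States\\ of the Conformal Einstein-Dirac Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

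{\noindent\bf Abstract} {\small We determine the dimensions $n\geq4$ in which the theorem of Aubin and Schoen has an analogue for the conformal Einstein-Dirac problem. For $4\leq n\leq9$, the Aubin-type inequality is strict on every closed spin manifold with positive Yamabe invariant which is not conformal to the round sphere, and a ground state always exists. For every $n\geq10$ both statements are false: we exhibit explicit metrics on $S^n$, arbitrarily close to the round one, for which equality holds and there is no ground state. In dimension ten the inequality is still strict for generic metrics, whereas for $n\geq11$ equality holds on an open set of metrics.}

\section{Introduction and motivation}

Throughout this paper $(M,g)$ is a closed connected Riemannian spin manifold of dimension $n\geq4$, with scalar curvature $R_g$ and Dirac operator $D_g$. The coupling of gravity with a spinor field $\psi$ is described by the Einstein-Dirac functional (see \cite{KF})
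$$\int_M R_g+\langle D_g\psi,\psi\rangle-|\psi|^2\ dv_g .$$
On the metrics $\tilde g=u^{\frac4{n-2}}g$, after the usual conformal rescaling of the spinor, it becomes
$$\mathcal E_g(u,\psi)=\int_M uL_gu+\langle D_g\psi,\psi\rangle-u^{\frac2{n-2}}|\psi|^2\ dv_g,\qquad L_g=-\frac{4(n-1)}{n-2}\Delta_g+R_g .$$
The corresponding Euler-Lagrange system is the conformal Einstein-Dirac problem
\begin{equation}\label{DE}
\left\{\begin{array}{l}
L_gu=\dfrac1{n-2}|\psi|^2u^{\frac{4-n}{n-2}},\qquad u>0,\\[3mm]
D_g\psi=u^{\frac2{n-2}}\psi .
\end{array}\right.
\end{equation}
A solution with $\psi\not\equiv0$ forces the Yamabe invariant $Y(M,[g])$ to be positive, and we assume this from now on. Let $\lambda_1(\tilde g)$ be the first positive eigenvalue of $D_{\tilde g}$, and set
$$\F(\tilde g)=\lambda_1(\tilde g)^{n-2}\int_MR_{\tilde g}\,dv_{\tilde g},\qquad \Y(M,[g])=\inf_{\tilde g\in[g]}\F(\tilde g).$$
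If $(u,\psi)$ solves \eqref{DE}, then $1$ is an eigenvalue of $D_{\tilde g}$, and so
$$\mathcal E_g(u,\psi)=\int_MR_{\tilde g}\,dv_{\tilde g}\geq\F(\tilde g)\geq\Y(M,[g]).$$
By a \emph{ground state} we mean a smooth solution with energy $\Y(M,[g])$. It is the counterpart of a Yamabe minimizer. On the round sphere $(S^n,g_0)$, of volume $\omega_n$, the Killing spinors give ground states with energy
$$\Y_n:=n(n-1)\Big(\frac n2\Big)^{n-2}\omega_n .$$
This is the first level at which compactness is lost. For the Yamabe problem, Aubin \cite{Au} and Schoen \cite{Sch} proved that the infimum lies strictly below the spherical level unless $M$ is conformal to the sphere. The basic question about \eqref{DE} is whether the same is true for $\Y(M,[g])$.

\medskip\noindent
The variational study of \eqref{DE} began in dimension three, with the analysis of Palais-Smale sequences in \cite{MM19}, the classification of ground state bubbles in \cite{BM} and the perturbative results of \cite{GMM}. We do not discuss that dimension here. When $n=4$ the first equation is linear in $u$, and the system reduces to a Dirac equation with a convolution non-linearity. Maalaoui, Martino and Mbarki \cite{MMM} used this structure to prove the Aubin-type inequality, together with the existence of a solution when it is strict. Strictness for $n=4$ was then obtained by Maalaoui and Martino \cite{MM26}. These two papers also treat a non-local equation in other dimensions, but it is different from \eqref{DE} when $n\neq4$. Perturbations of the coupling on the round sphere are studied in all dimensions in \cite{XXY}. To our knowledge, the question above was open for every $n\geq5$.

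\medskip\noindent
We answer it in all these dimensions. In the first part of the paper we prove the following existence result, where $W$ is the Weyl tensor.

\begin{theorem}\label{thmA}
Let $n\geq4$ and $Y(M,[g])>0$. Then $\Y(M,[g])\leq\Y_n$. Assume that $(M,g)$ is not conformally diffeomorphic to the round sphere and that one of the following holds:
\begin{itemize}
\item[i)] $4\leq n\leq9$;
\item[ii)] $n=10$ and the Pontryagin form $\tr(W\wedge W)$ does not vanish identically;
\item[iii)] $g$ is locally conformally flat.
\end{itemize}
Then $\Y(M,[g])<\Y_n$ and \eqref{DE} has a ground state.
\end{theorem}

\noindent
The second part shows that the restrictions on the dimension cannot be removed.

\begin{theorem}\label{thmB}
Let $n\geq10$, let $h_*$ be the trace-free symmetric tensor on $S^n$ defined by \eqref{hW} and \eqref{Wstar} below, and put $g_t=g_0(e^{th_*}\cdot,\cdot)$. For all small $t>0$,
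$$\F(\tilde g)>\Y_n=\Y(S^n,[g_t])\qquad\text{for every }\tilde g\in[g_t].$$
In particular $g_t$ is not conformally diffeomorphic to $g_0$, and \eqref{DE} has no ground state on $(S^n,g_t)$. If $n\geq11$, the same conclusions hold for all metrics in a $C^5$-neighborhood of $g_t$.
\end{theorem}

\noindent
The Pontryagin form at a point is a non-zero polynomial in the curvature tensor, so the condition in ii) is open and dense. The two theorems therefore give a sharp answer.

\begin{corollary}
Let $n\geq4$, and consider closed spin $n$-manifolds with metrics of positive Yamabe invariant.
\begin{itemize}
\item[i)] Problem \eqref{DE} has a ground state for all of them if and only if $n\leq9$.
\item[ii)] It has a ground state for a $C^\infty$-dense set of such metrics, on every manifold, if and only if $n\leq10$.
\end{itemize}
\end{corollary}

\noindent
Theorem \ref{thmB} concerns the ground state level only, and does not exclude solutions of higher energy. The number ten comes from a competition between the two factors of $\F$. For a bubble of size $\eps$ at a point $p$, with $n\geq7$, the relative change of $\F$, averaged over the direction of the spinor, is
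\begin{equation}\label{ten}
\Big(\underbrace{\frac1{48n(n-4)}}_{\text{Dirac eigenvalue}}-\underbrace{\frac1{12n(n-4)(n-6)}}_{\text{scalar curvature}}\Big)|W(p)|^2\eps^4=\frac{n-10}{48n(n-4)(n-6)}\,|W(p)|^2\eps^4 .
\end{equation}
For Theorem \ref{thmB} this local information is not enough, since we need a lower bound on the whole conformal class. The main step is to find one direction $h_*$ in which the second variation of $\F$ is positive at \emph{all} the round metrics in $[g_0]$ simultaneously. When $n=10$ this has to be detected at order $\eps^6$.

\medskip\noindent
The test functions in the first part are those of Aubin, Schoen and Lee-Parker \cite{LP}, and the grafting of spinors follows \cite{AGHM}. Perturbations of the sphere built from an algebraic Weyl tensor are familiar from Brendle's work \cite{Br}. Non-attainment near the round sphere was proved by Premoselli and V\'etois \cite{PV} for the second eigenvalue of the conformal Laplacian. For metric perturbations in the spinorial Yamabe problem we refer to \cite{IX,WX}. The preprint \cite{SX} asserts that the Weyl tensor lowers the Dirac factor, in contrast with the sign in \eqref{ten}. We do not use it, and in Remark \ref{berger} we check our coefficient against an explicit spectrum.

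\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and we identify the spinor bundles of different metrics as in \cite{BG}. We set
$$a=\frac{4(n-1)}{n-2},\quad 2^*=\frac{2n}{n-2},\quad q=\frac{2n}{n+1},\quad Y_n=n(n-1)\omega_n^{2/n},\quad\Lambda_n=\frac n2\omega_n^{1/n},$$
and $E(u)=\int_MuL_gu\,dv_g$. Then $\Y_n=\Lambda_n^{n-2}Y_n$ and
\begin{equation}\label{factor}
\F(g)=\Big(\lambda_1(g)\Vol(g)^{\frac1n}\Big)^{n-2}\cdot\Vol(g)^{-\frac{n-2}n}\int_MR_g\,dv_g .
\end{equation}

\begin{proposition}[\cite{Hij,Au,Ra}]\label{known}
If $Y(M,[g])>0$, then $D_g$ is invertible and:
\begin{itemize}
\item[i)] $\lambda_1(g)^2\Vol(g)^{2/n}\geq\frac n{4(n-1)}Y(M,[g])$.
\item[ii)] For every $\delta>0$ there is $C_\delta$ such that, for all functions $u$ and spinors $\psi$,
$$\|u\|_{2^*}^2\leq(Y_n^{-1}+\delta)E(u)+C_\delta\|u\|_2^2,\qquad\int_M\langle D_g\psi,\psi\rangle\leq(\Lambda_n^{-1}+\delta)\|D_g\psi\|_q^2+C_\delta\|\psi\|_q^2 .$$
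\end{itemize}
\end{proposition}

\noindent
By i) and \eqref{factor}, $\Y(M,[g])>0$ and $\Y(S^n,[g_0])=\Y_n$.

If $V$ is smooth and positive, the eigenvalues of $D_{V^2g}$ are those of the problem $D_g\psi=\lambda V\psi$. For $0\leq V\in L^n$, let $\mu(V)\geq0$ be the top of the spectrum of the compact operator $V^{1/2}D_g^{-1}V^{1/2}$ on $L^2$. Since $D_g^{-1}:L^q\to L^{q'}$ is bounded, $\mu$ is continuous on $L^n$, and $\mu(V)=1/\lambda_1(V^2g)$ when $V$ is smooth and positive. By density,
\begin{equation}\label{relax}
\Y(M,[g])\;\mu\big(u^{\frac2{n-2}}\big)^{n-2}\leq E(u)\qquad\text{for all }0\leq u\in H^1(M).
\end{equation}

\begin{lemma}\label{test}
Let $V\geq0$ be bounded, $\lambda>0$, $\psi$ a smooth spinor and $e=D_g\psi-\lambda V\psi$. Then
$$\big(\lambda\mu(V)-1\big)\,\lambda\int_MV|\psi|^2\geq-\int_M\langle e,\psi\rangle-C\|e\|_q^2,$$
where $C$ depends only on $(M,g)$.
\end{lemma}

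\begin{proof}
Testing the definition of $\mu(V)$ with $\lambda V^{1/2}\psi$ gives
$$\mu(V)\lambda^2\int V|\psi|^2\geq\int\langle\psi-D_g^{-1}e,D_g\psi-e\rangle=\lambda\int V|\psi|^2-\int\langle e,\psi\rangle+\int\langle D_g^{-1}e,e\rangle .\qedhere$$
\end{proof}

\noindent
We now record two formulas on an open subset of the round sphere, with connection $\nabla$ and a local orthonormal frame $(e_i)$. Let $h$ be a trace-free symmetric endomorphism field with $|h|$ bounded, and put $g_h=g_0(e^h\cdot,\cdot)$ and $b=e^{-h/2}$. The metrics $g_h$ and $g_0$ have the same volume form, and the Dirac operator of $g_h$ is (see \cite{BG,AGHM})
\begin{equation}\label{Dh}
D_h=\sum_ie_i\cdot\nabla_{be_i}+\frac12(\dv b)\cdot{}+\Theta\cdot{},\qquad\Theta=\frac14\sum_{i,j,k\text{ distinct}}\langle b^{-1}(\nabla_{be_i}b)e_j,e_k\rangle\,e_i\cdot e_j\cdot e_k .
\end{equation}
Since $h$ is symmetric, the three-form $\Theta$ has no linear term:
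$$\Theta=\Theta_2(h)+O(|h|^2|\nabla h|),\qquad\Theta_2(h)=-\frac1{16}\sum_{i,j,k\text{ distinct}}\ \sum_lh_{kl}\nabla_ih_{jl}\;e_i\cdot e_j\cdot e_k .$$
By a Killing spinor we mean a solution of $\nabla_X\Psi=-\frac12X\cdot\Psi$. The Killing spinors form the eigenspace of $D_{g_0}$ for the eigenvalue $\frac n2$. They have constant inner products and they trivialize the spinor bundle. For such a spinor,
\begin{equation}\label{DhPsi}
\Big(D_h-\frac n2\Big)\Psi=\frac12(\tr b-n)\Psi+\frac12(\dv b)\cdot\Psi+\Theta\cdot\Psi,\qquad\tr b-n=\frac18|h|^2+O(|h|^3).
\end{equation}
Next, let $\Gamma$ be the difference of the Levi-Civita connections of $g_h$ and $g_0$. It satisfies $\Gamma^k_{ki}=0$, and the usual expression of the Ricci tensor gives
\begin{equation}\label{Rh}
R_{g_h}=(n-1)\tr e^{-h}-\dv\dv e^{-h}+g_h^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}
The last term is $-\frac14|\nabla h|^2+\frac12\nabla_kh_{ij}\nabla_ih_{kj}+O(|h||\nabla h|^2)$.

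\section{Compactness and regularity}

\begin{proposition}\label{exist}
If $\Y(M,[g])<\Y_n$, then \eqref{DE} has a ground state.
\end{proposition}

\begin{proof}
Take a minimizing sequence of metrics $V_k^2g$, with $V_k=u_k^{2/(n-2)}$ and $E(u_k)=1$. Their first positive eigenvalues $\lambda^{(k)}$ converge to $\lambda=\Y(M,[g])^{1/(n-2)}$. Choose $\psi_k$ with
$$D_g\psi_k=\lambda^{(k)}V_k\psi_k,\qquad\int V_k|\psi_k|^2=1 .$$
By H\"older's inequality $\|V_k\psi_k\|_q^2\leq\|V_k\|_n$, so $\psi_k$ is bounded in $W^{1,q}$. Along a subsequence, $u_k\rightharpoonup u$ in $H^1$ and $\psi_k\rightharpoonup\psi$ in $W^{1,q}$, with convergence almost everywhere. Then $D_g\psi=\lambda V\psi$, where $V=u^{2/(n-2)}$.

Suppose that $\psi=0$. Then $\|\psi_k\|_q\to0$, and approximating $V$ in $L^n$ by bounded functions we get $\|V\psi_k\|_q\to0$. Since $(V_k-V)_+\leq\min(V_k,|u_k-u|^{2/(n-2)})$,
$$\|V_k\psi_k\|_q^2\leq\|(V_k-V)_+\|_n+o(1)\leq\|u_k-u\|_{2^*}^{\frac2{n-2}}+o(1)\leq Y_n^{-\frac1{n-2}}+o(1).$$
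In the last step we used Proposition \ref{known} ii) and $E(u_k-u)\leq1+o(1)$. The spinorial inequality of the same proposition now gives $\lambda\leq\Lambda_n^{-1}\lambda^2Y_n^{-1/(n-2)}$. This means $\Y(M,[g])\geq\Y_n$, a contradiction.

Hence $\psi\neq0$, and $V\psi\neq0$ because $D_g$ is invertible. Normalize $\int V|\psi|^2=1$. For $0\leq\tilde u\in H^1$ with $\tilde u>0$ on $\{u>0\}$, put
$$I(\tilde u)=\int_{\{u>0\}}|V\psi|^2\,\tilde u^{-\frac2{n-2}} .$$
Testing with $\tilde u^{-1/(n-2)}V\psi$ shows that $\mu(\tilde u^{2/(n-2)})\geq(\lambda I(\tilde u))^{-1}$. So \eqref{relax} gives
$$E(\tilde u)\,I(\tilde u)^{n-2}\geq1 .$$
Since $I(u)=1$ and $E(u)\leq1$, equality holds at $\tilde u=u$. For $\tilde u\geq u$ we have $I(\tilde u)\leq1$, hence $E(\tilde u)\geq E(u)$. Thus $L_gu\geq0$, and the weak Harnack inequality gives $\inf u>0$. We may now vary $u$ in every smooth direction, and we obtain $L_gu=|\psi|^2u^{(4-n)/(n-2)}$.

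For the regularity, split $\lambda V=V'+V''$ with $V''$ bounded and $\|V'\|_n$ small. Then $(1-D_g^{-1}V')\psi=D_g^{-1}V''\psi$. Given $p_0<\infty$, we can arrange that $D_g^{-1}V'$ is a contraction of $L^p$ for $q'\leq p\leq p_0$. Iterating the Sobolev embedding gives $\psi\in L^p$ for all $p<\infty$. As $u^{(4-n)/(n-2)}$ is bounded, $u\in W^{2,p}$ for all $p$, and Schauder theory shows that $u$ and $\psi$ are smooth. Multiplying $u$ by $\lambda^{(n-2)/2}$ and $\psi$ by a suitable constant, we get a solution of \eqref{DE} with energy $\lambda^{n-2}$.
\end{proof}

\section{The Strict Inequality}

Fix $p\in M$. After a conformal change, $\det g=1$ in normal coordinates $x$ on a ball $B_{3\delta}$ around $p$ (see \cite{LP,Gu}). In the locally conformally flat case we take $g$ flat on this ball. Write $r=|x|$, $(g_{ij})=e^h$ and $W=W(p)$. Then $\tr h=0$, $hx=0$ and, by \cite[Section 5]{LP},
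\begin{equation}\label{cnc}
h_{ij}=-\frac13W_{ikjl}x_kx_l+O(r^3),\qquad R_g=O(r^2),\qquad\Delta R_g(p)=-\frac16|W|^2 .
\end{equation}
Let $\Omega=2\eps/(\eps^2+r^2)$, so that $\Omega^2|dx|^2$ is a round metric. For $|j|<n$,
\begin{equation}\label{mom}
\int_{\R^n}r^j\Omega^n\,dx=\omega_nm_j\eps^j,\qquad m_0=1,\qquad\frac{m_{j+2}}{m_j}=\frac{n+j}{n-j-2}\quad(j<n-2).
\end{equation}

\subsection{Test Spinor}

On $B_{3\delta}$ the metric $\Omega^2g$ is of the form $g_h$, with round background $\Omega^2|dx|^2$. Let $b$ and $\Theta$ be as in \eqref{Dh}. The unit Killing spinors of the background are
$$\Psi=(\eps^2+r^2)^{-1/2}(\eps-x)\cdot\Psi_0,\qquad|\Psi_0|=1 .$$
Let $\chi$ be a radial cut-off function, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$.

\begin{lemma}\label{eig}
Let $V\geq0$ be bounded, with $V=(1+f)\Omega$ on $B_{2\delta}$ and $|f|\leq Cr^{n-2}$. Put $\nu=n-1$ if $h=0$, and $\nu=\min(n-1,5)$ otherwise. Then, for every $\Psi_0$,
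$$\frac n2\mu(V)\geq1+\frac1{\omega_n}\int\chi^2\Big(f-\frac{\tr b-n}n\Big)\Omega^n\,dx-J(\Psi_0)+O(\eps^\nu),$$
where $J(\Psi_0)=\frac2{n\omega_n}\int\chi^2\langle\Theta\cdot\Psi,\Psi\rangle\Omega^n\,dx$. Moreover, $\Psi_0$ can be chosen so that $J(\Psi_0)\leq0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{test} with $\lambda=\frac n2$ and $\psi=\chi\Omega^{(n-1)/2}\Psi$. By conformal covariance,
$$e=\chi\Omega^{\frac{n+1}2}\Big(D_h-\frac n2\Big)\Psi+\Omega^{\frac{n-1}2}\nabla\chi\cdot\Psi-\frac n2f\chi\Omega^{\frac{n+1}2}\Psi .$$
In the round background, $|h|\leq Cr^2$ and $|\nabla h|\leq Cr\Omega^{-1}$. Since $\tr h=0$ and $hx=0$, the round divergence of $h$ has components $\Omega^{-1}\partial_jh_{ij}$, which are $O(r^2\Omega^{-1})$ by \eqref{cnc}. From \eqref{DhPsi} we get
$$|e|\leq Cr^2\Omega^{\frac{n-1}2}+Cr^{n-2}\Omega^{\frac{n+1}2},$$
and if $h=0$ the first term is needed only for $r\geq\delta$.

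We use $\Omega\leq2\eps^\theta r^{-1-\theta}$ for $0\leq\theta\leq1$. The second term is then at most $C\eps^{(n-1)/2}r^{-2}$. With $\nu=\min(n-1,5)$, the first is at most $C\eps^{\nu/2}r^{-n/2}$. Both powers of $r$ are in $L^q(B_{2\delta})$, so in all cases $\|e\|_q^2=O(\eps^\nu)$.

Clifford multiplication by a vector is skew-symmetric, hence
$$\int\langle e,\psi\rangle=\int\chi^2\Big(\frac12(\tr b-n)+\langle\Theta\cdot\Psi,\Psi\rangle-\frac n2f\Big)\Omega^n\,dx .$$
This quantity is $O(\eps)$, and $\int V|\psi|^2=\omega_n+O(\eps^{n-2})$. The inequality follows. Finally, a three-form acts on spinors with trace zero when $n\geq4$, so the values of $J$ on an orthonormal basis add up to zero.
\end{proof}

\subsection{Energy Estimates}

\begin{proof} (\emph{of Theorem \ref{thmA}})\\
By Proposition \ref{exist} we only have to prove the inequalities. We may assume that $M$ is not conformal to the round sphere.

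\medskip\noindent
\emph{Case 1: $n\in\{4,5\}$, or $g$ is locally conformally flat.} The suitably normalized Green's function of $L_g$ with pole $p$ is $G=r^{2-n}+A+o(1)$, and $A>0$ by the positive mass theorem for spin manifolds \cite{LP,AH}. Let $u=G\zeta$, where $\zeta=(r^2\Omega)^{(n-2)/2}$ on $B_{2\delta}$, extended continuously by a constant. We have $\zeta'/\zeta=(n-2)\eps\Omega/(2r)$. Since $L_gG=0$ away from $p$, an integration by parts gives
\begin{align*}
E(u)=a\int G^2|\nabla\zeta|^2&=(n-1)(n-2)\int_{B_{2\delta}}(r^{n-2}G)^2\frac{\eps^2}{r^2}\Omega^n\,dx\\
&=n(n-1)\omega_n\Big(1+\frac2nAm_{n-2}\eps^{n-2}+o(\eps^{n-2})\Big).
\end{align*}
Here we used $m_{-2}=\frac n{n-2}$ and $m_{n-2}=(n-2)m_{n-4}$. Lemma \ref{eig} applies to $V=u^{2/(n-2)}$, with $f=\frac{2A}{n-2}r^{n-2}+o(r^{n-2})$, $\nu=n-1$ and $\tr b-n=O(r^{n-1})$. It yields
$$\frac n2\mu(V)\geq1+\frac2{n-2}Am_{n-2}\eps^{n-2}+o(\eps^{n-2}).$$
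By \eqref{relax}, for small $\eps$,
$$\Y(M,[g])\leq\Y_n\Big(1-\frac{2(n-1)}nAm_{n-2}\eps^{n-2}+o(\eps^{n-2})\Big)<\Y_n .$$

\noindent
\emph{Case 2: $n\geq6$ and $g$ is not locally conformally flat.} Choose $p$ with $W\neq0$. Let $u=\tilde\chi\Omega^{(n-2)/2}$, where $\tilde\chi$ is radial, equal to $1$ on $B_{2\delta}$ and supported in $B_{3\delta}$. Then
$$E(u)=n(n-1)\omega_n+\int R_g\tilde\chi^2\Omega^{n-2}dx+O(\eps^{n-2}).$$
By \eqref{cnc} and the identity $W_{ikjl}W_{iljk}=\frac12|W|^2$, the averages of $R_g$ and $|h|^2$ on $\{|x|=r\}$ are, respectively,
$$-\frac{|W|^2}{12n}r^2+O(r^3)\qquad\text{and}\qquad\frac{|W|^2}{6n(n+2)}r^4+O(r^5).$$
Since $m_4=\frac{n(n+2)}{(n-2)(n-4)}$, Lemma \ref{eig} with $f=0$ gives
\begin{equation}\label{muW}
\frac n2\mu(V)\geq1-\frac{|W|^2\eps^4}{48n(n-2)(n-4)}-J(\Psi_0)+O(\eps^5).
\end{equation}
If $n=6$, then $E(u)\leq n(n-1)\omega_n-c\eps^4|\log\eps|$ with $c>0$, and the strict inequality follows. If $n\geq7$, then by \eqref{mom}
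$$\int_{\R^n}r^2\Omega^{n-2}dx=\frac{\omega_n\eps^4}4(m_2+2m_4+m_6)=\frac{n(n-1)\omega_n}{(n-4)(n-6)}\eps^4,$$
so that
$$E(u)=n(n-1)\omega_n\Big(1-\frac{|W|^2\eps^4}{12n(n-4)(n-6)}+o(\eps^4)\Big).$$
Also $J=O(\int r^3\Omega^{n-1})=O(\eps^4)$. Combining this with \eqref{muW} and \eqref{relax},
\begin{equation}\label{final}
\Y(M,[g])\leq\Y_n\Big(1+\frac{(n-10)|W|^2\eps^4}{48n(n-4)(n-6)}+(n-2)J(\Psi_0)+o(\eps^4)\Big).
\end{equation}
Choosing $J(\Psi_0)\leq0$, we get $\Y(M,[g])\leq\Y_n$, with strict inequality when $n\leq9$.

It remains to prove ii). Let $n=10$, and choose $p$ where $\tr(W\wedge W)\neq0$. In $\Theta_2(h)$ the Christoffel symbols of $\Omega^2|dx|^2$ drop out by antisymmetry. Hence $\Theta=\Omega^{-1}(\vartheta+O(r^4))$, where $\vartheta$ is a non-zero constant multiple of
$$\sum_l\eta_l\wedge d\eta_l,\qquad\eta_l=W_{likj}x_ix_j\,dx_k .$$
The form $\vartheta$ is odd in $x$, so the even part of $\langle\vartheta\cdot\Psi,\Psi\rangle$ is $\Omega\langle(x\wedge\vartheta)\cdot\Psi_0,\Psi_0\rangle$. By the first Bianchi identity, $d\eta_l=-\frac32W_{ljik}x_j\,dx_i\wedge dx_k$. Therefore, integrating componentwise,
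$$\int_{|x|=1}x\wedge\vartheta=\int_{|x|<1}d\vartheta$$
is a non-zero multiple of $\tr(W\wedge W)$. It follows that
$$J(\Psi_0)=c\,\eps^4\langle\tr(W\wedge W)\cdot\Psi_0,\Psi_0\rangle+o(\eps^4),\qquad c\neq0 .$$
In dimension ten, a non-zero four-form acts on spinors as a non-zero Hermitian endomorphism with trace zero. So we can make the leading term of $J$ negative, and \eqref{final} gives the strict inequality.
\end{proof}

\section{Second Variation on the Sphere}

From now on $n\geq10$, and integrals and norms on $S^n$ are taken with respect to the round probability measure. We denote by $y\in\R^{n+1}$ the position vector. Up to a constant factor, every metric on $S^n$ is uniquely of the form
$$g_{h,w}=(1+w)^{\frac4{n-2}}g_h,\qquad\tr h=0,\qquad\int w=0 .$$

\subsection{The Quadratic Term}

Let $\cL=\nabla^*\nabla+2$, acting on symmetric tensors. Let $\cG$ be the inverse of $D_{g_0}-\frac n2$ on the orthogonal complement of the Killing spinors, extended by zero. For a unit Killing spinor $\Psi$, put $z=\frac14(\dv h)\cdot\Psi+\frac n{n-2}w\Psi$ and
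\begin{align*}
\mathcal S(h,w)&=\frac1{n(n-1)}\int a|\nabla w|^2+n(n-1)w^2-2\langle\dv h,\nabla w\rangle+\frac12|\dv h|^2-\frac14\langle\cL h,h\rangle,\\
\mathcal D_\Psi(h,w)&=\int\frac1{16}|h|^2+\langle\Theta_2(h)\cdot\Psi,\Psi\rangle+\frac{n(n-4)}{2(n-2)^2}w^2-\langle\cG z,z\rangle,\\
\cH(h,w)&=\mathcal S(h,w)+\frac{2(n-2)}n\min_\Psi\mathcal D_\Psi(h,w).
\end{align*}
We claim that along any smooth path with $(h_s,w_s)=s(h,w)+O(s^2)$,
\begin{equation}\label{path}
\log\big(\F(g_{h_s,w_s})/\Y_n\big)=s^2\cH(h,w)+o(s^2).
\end{equation}
Indeed, we have $\int\nabla_kh_{ij}\nabla_ih_{kj}=\int|\dv h|^2-n|h|^2$. With \eqref{Rh}, this shows that the relative change of the total scalar curvature is $s^2\mathcal S(h,w)+O(s^3)$. In the eigenvalue problem $D_{h_s}\psi=\lambda(1+w_s)^{2/(n-2)}\psi$, the first order perturbation sends $\Psi$ to $-z$, and $\int\langle z,\Psi\rangle=0$ for all $h$, $w$ and $\Psi$. Second order perturbation theory for a multiple eigenvalue and \eqref{DhPsi} then give $\lambda_1=\frac n2+s^2\min_\Psi\mathcal D_\Psi(h,w)+o(s^2)$. This proves \eqref{path}.

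A symmetric tensor is called TT if it is trace-free and divergence-free. The $L^2$-orthogonal projection $h\mapsto h^{TT}$ commutes with $\cL$, and it annihilates Lie derivatives of $g_0$ and multiples of $g_0$. For trace-free $h$ we have the York decomposition
$$h=h^{TT}+\Lie_Xg_0-\frac2n(\dv X)g_0,$$
with $X$ orthogonal to the conformal Killing fields. Put $w_h=\frac{n-2}{2n}\dv X$. This function is orthogonal to $1,y_1,\dots,y_{n+1}$, and the elliptic estimate for $X$ gives
\begin{equation}\label{wh}
\|w_h\|_{H^1}\leq C\|\dv h\|_2 .
\end{equation}
We introduce three quadratic expressions, all continuous on $H^1$:
$$\cB(h)=\int\langle\cL h^{TT},h^{TT}\rangle,\qquad\Q(h)=(n-1)(n-2)\|h^{TT}\|_2^2-2\cB(h),$$
$$\cP(h)=\int y\wedge\Theta_2(h^{TT})\in\Lambda^4\R^{n+1}.$$

\begin{lemma}\label{hess}
With $w'=w-w_h$, we have
$$\cH(h,w)\geq\frac{\Q(h)}{8n(n-1)}-C|\cP(h)|+\frac4{n(n-2)}\int|\nabla w'|^2-n(w')^2 .$$
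If $h$ is invariant under the reflections along $n-1$ mutually orthogonal directions of $\R^{n+1}$, then $\cP(h)=0$.
\end{lemma}

\begin{proof}
Pulling back the path in \eqref{path} by the flow of $-X$ does not change $\F$. Hence $\cH(h,w)=\cH(h^{TT},w')$. For a TT tensor there are no mixed terms, so
$$\cH(h^{TT},w')\geq\frac{\Q(h)}{8n(n-1)}+\frac{2(n-2)}n\min_\Psi\int\langle\Theta_2(h^{TT})\cdot\Psi,\Psi\rangle+\cH(0,w').$$
By Proposition \ref{known} i), the first factor in \eqref{factor} is minimal on $[g_0]$ at $g_0$. Thus $\cH(0,w')$ is at least the second order term of the logarithm of the Yamabe quotient, which is the last term in the statement.

The Killing spinors are restrictions of constant spinors of $\R^{n+1}$, and under this identification Clifford multiplication by a tangent vector $X$ becomes $\pm X\cdot y\cdot{}$. So $\int\langle\Theta_2(h^{TT})\cdot\Psi,\Psi\rangle=\pm\langle\cP(h)\cdot\Psi,\Psi\rangle$, which proves the inequality. Finally, $\cP$ is $O(n+1)$-equivariant. In an adapted basis, every monomial of degree four contains one of the $n-1$ given directions, so an invariant four-form vanishes.
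\end{proof}

\begin{remark}\label{berger}
The coefficient $\frac1{16}$ in $\mathcal D_\Psi$ does not depend on the dimension, and it can be tested on $S^3$. If the Hopf fibres are scaled by $T$, the eigenvalues issuing from $\pm\frac32$ have absolute values $\frac T2+\frac1T$ and $2-\frac T2$ (see \cite{Hit}). After normalizing the volume they become $\frac32+\frac14|h|^2$ and $\frac32-\frac18|h|^2$ to second order, where $|h|^2=\frac83(\log T)^2$. The three-form contributes to them with opposite signs, and their mean is indeed $\frac32+\frac1{16}|h|^2$.
\end{remark}

\subsection{A Uniform Expansion}

We need a version of \eqref{path} which allows $h$ to concentrate at a point, with a remainder small enough for dimension ten. For $p\in S^n$ and $0<\eps\leq1$, put $\varrho=\eps+\operatorname{dist}(\cdot,-p)$.

\begin{proposition}\label{unif}
Consider a sequence of smooth metrics $g_{h,w}$ and of parameters $(p,\eps,t)$, with the index omitted. Assume that $t\to0^+$, $\|w\|_{H^1}\to0$, $\lambda_1(g_{h,w})\to\frac n2$ and
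\begin{equation}\label{point}
|h|+\varrho|\nabla h|\leq Ct\eps^2\varrho^{-2},\qquad|\dv h|\leq Ct\eps^3\varrho^{-4}.
\end{equation}
Then, with $\rho=\|w\|_{H^1}+t\eps^3$,
$$\log\big(\F(g_{h,w})/\Y_n\big)\geq\cH(h,w)-o(\rho^2).$$
\end{proposition}

\begin{proof}
Let $H=|h|+|\nabla h|$. Since $\varrho\geq\eps$ and $n>8$, \eqref{point} gives
\begin{equation}\label{norms}
\begin{gathered}
\|h\|_\infty+\|H\|_n\leq Ct,\qquad\|\dv h\|_2\leq Ct\eps^3,\\
\||h|H\|_2+\|H^2\|_{\frac{2n}{n+2}}\leq Ct^2\eps^3,\qquad\int|h|H^2\leq Ct^3\eps^6 .
\end{gathered}
\end{equation}
In particular $\int H^2=o(\rho)$.

We start with the total scalar curvature. By \eqref{Rh}, with $u=1+w$, it equals $\omega_n$ times
\begin{equation}\label{Eh}
\int a\langle e^{-h}\nabla u,\nabla u\rangle+2u\langle\dv e^{-h},\nabla u\rangle+\big((n-1)\tr e^{-h}+g_h^{ij}\Gamma^k_{il}\Gamma^l_{jk}\big)u^2 .
\end{equation}
This differs from $n(n-1)(1+\mathcal S(h,w))$ by at most
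$$C\int|h||\nabla w|^2+|h|H|\nabla w|+H|w||\nabla w|+H^2(|h|+|w|+w^2)\leq Ct\rho^2,$$
by \eqref{norms} and the Sobolev inequality. Moreover $\mathcal S(h,w)=o(\rho)$.

We turn to the eigenvalue. Write $\lambda_1=\frac n2+\delta$ and $(1+w)^{2/(n-2)}=1+v$. For all $w>-1$,
$$|v|\leq|w|^{\frac2{n-2}},\qquad\Big|v-\frac{2w}{n-2}\Big|\leq C|w|^{\frac n{n-2}},\qquad\Big|v-\frac{2w}{n-2}+\frac{(n-4)w^2}{(n-2)^2}\Big|\leq C|w|^{2^*}.$$
The eigenvalue equation reads $(D_{g_0}-\frac n2)\psi=-\cT\psi$, where
$$\cT=D_h-D_{g_0}-\frac n2v-\delta(1+v).$$
The operator $\cT$ is symmetric. By \eqref{Dh}, \eqref{norms} and $\|v\|_n\to0$, its norm from $H^1$ to $L^2$ tends to zero.

Write $\psi=\Psi+\psi_1$, with $\Psi$ a Killing spinor and $\psi_1$ orthogonal to the Killing spinors. Then $\psi_1=-\cG\cT\psi$, so $\Psi\neq0$ and we may assume $|\Psi|=1$. We also get $\|\psi_1+\cG\cT\Psi\|_{H^1}=o(\|\cT\Psi\|_2)$. Testing the equation with $\Psi$ gives
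\begin{equation}\label{fesh}
\int\langle\cT\Psi,\Psi\rangle=\int\langle\cG\cT\Psi,\cT\Psi\rangle+o(\|\cT\Psi\|_2^2).
\end{equation}
From \eqref{DhPsi}, \eqref{norms} and the bounds on $v$, we have $\|z\|_2\leq C\rho$, $\|\cT\Psi+z\|_2\leq C|\delta|+o(\rho)$ and
$$\int\langle\cT\Psi,\Psi\rangle=\int\Big(\frac1{16}|h|^2+\langle\Theta_2(h)\cdot\Psi,\Psi\rangle+\frac{n(n-4)}{2(n-2)^2}w^2\Big)-\delta\big(1+O(\rho^2)\big)+o(\rho^2).$$
Inserting this in \eqref{fesh}, we first obtain $|\delta|\leq C(\int H^2+\rho^2+\delta^2)$, hence $\delta=o(\rho)$. Using \eqref{fesh} again, $\delta=\mathcal D_\Psi(h,w)+o(\rho^2)$. Since both $\delta$ and $\mathcal S(h,w)$ are $o(\rho)$, taking logarithms completes the proof.
\end{proof}

\section{A Direction of Positivity for All Bubbles}

For $p\in S^n$, let $x$ be stereographic coordinates with $x(p)=0$, and let $\Phi_{p,\eps}$ be the conformal map $x\mapsto\eps x$. We pull back $h$ by conformal maps as an endomorphism field, so that $\Phi_{p,\eps}^*g_h$ is conformal to $g_{\Phi_{p,\eps}^*h}$. Set
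$$\Q_{p,\eps}(h)=\Q(\Phi_{p,\eps}^*h),\qquad\cB_{p,\eps}(h)=\cB(\Phi_{p,\eps}^*h),\qquad\beta(\eps)=(n-10)\eps^4+\eps^6 .$$
Equivalently, $\Q_{p,\eps}$ and $\cB_{p,\eps}$ are the forms $\Q$ and $\cB$ computed in the round metric $\hat g=\Omega^2|dx|^2$. They do not change if we add to $h$ a Lie derivative or a multiple of the metric.

To an algebraic Weyl tensor $\W$ on $\R^{n+1}$ we associate the tensor
\begin{equation}\label{hW}
h_\W(X,X)=\W(y,X,y,X),\qquad X\in T_yS^n .
\end{equation}
These are the lowest TT eigentensors of the sphere, and $\cL h_\W=2(n+1)h_\W$ (see \cite{RO}). By Schur's lemma, $\|h_\W\|_2^2=c_0|\W|^2$ for a constant $c_0>0$.

Split $\R^{n+1}=\R^k\oplus\R^l$, with $k\leq l\leq k+1$. Let $\W_*$ be the $O(k)\times O(l)$-invariant curvature tensor whose curvature operator has eigenvalues
\begin{equation}\label{Wstar}
\frac l{k-1}\ \text{ on }\Lambda^2\R^k,\qquad\frac k{l-1}\ \text{ on }\Lambda^2\R^l,\qquad-1\ \text{ on }\R^k\wedge\R^l .
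\end{equation}
Its Ricci contraction vanishes, and we define $h_*=h_{\W_*}$. The aim of this section is the following estimate.

\begin{proposition}\label{positive}
There is $c>0$ such that $\Q_{p,\eps}(h_*)\geq c\,\beta(\eps)$ for all $p\in S^n$ and $0<\eps\leq1$.
\end{proposition}

\noindent
Write $x=e^s\omega$ with $\omega\in S^{n-1}$, and $\eps=e^{-\tau}$. Put
$$\sigma=\sech s,\qquad T=\tanh s,\qquad\hat\sigma=\sech(s+\tau),\qquad P=\sigma/\hat\sigma .$$
If $g_c=ds^2+g_S$ is the metric of the cylinder $\R\times S^{n-1}$, then $g_0=\sigma^2g_c$ and $\hat g=\hat\sigma^2g_c$.

Let $d=n+4$. We regard a function of $s$ as a zonal function on $S^d$, through the height $\tanh(s+\tau)$. The probability measure of $S^d$ is then proportional to $\hat\sigma^dds$. Define
$$I_j=\int_{S^d}P^j=\frac{\int_\R\sigma^j\hat\sigma^{d-j}ds}{\int_\R\sigma^dds}.$$
The function $j\mapsto I_j$ is convex and symmetric about $d/2\geq7$, so $I_4\geq I_6\geq I_7$. We have $P^{-1}=\cosh\tau-\sinh\tau\tanh(s+\tau)$. This implies $\eps^j\leq I_j\leq C\eps^j$ for $j=4,6$, and also
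\begin{equation}\label{lapP}
-\Delta_{S^d}P^j=j(j+1)P^{j+2}+j(d-2j-2)\cosh\tau\,P^{j+1}-j(d-j-1)P^j .
\end{equation}
Multiply the identity for $j=2$ by $P^2$ and integrate. Eliminating $I_5$ with the integral of the identity for $j=4$, we obtain
\begin{equation}\label{gradP}
\int_{S^d}|\nabla P^2|^2=\frac{4(n+4)}{n-6}(I_4-I_6).
\end{equation}

Let $e_0=-p$. A Weyl tensor $\W$ is determined by three trace-free tensors on $p^\perp$, namely $B=\W(e_0,\cdot,\cdot,\cdot)$, $Z=\W(e_0,\cdot,e_0,\cdot)$ and the Weyl part $U$ of $\W|_{p^\perp}$. Indeed, the Ricci contraction of $\W|_{p^\perp}$ is $-Z$. Let $\W=\W_U+\W_B+\W_Z$ be the corresponding decomposition. Then
\begin{equation}\label{split}
|\W_U|^2=|U|^2,\qquad|\W_B|^2=4|B|^2,\qquad|\W_Z|^2=\frac{4(n-1)}{n-2}|Z|^2 .
\end{equation}
The three pieces lie in inequivalent irreducible representations of the stabilizer $O(n)$ of $p$. So the associated tensors $h_U,h_B,h_Z$ are orthogonal for $\Q_{p,\eps}$.

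\begin{lemma}\label{three}
We have
\begin{itemize}
\item[i)] $h_U$ is TT for $\hat g$, and $\Q_{p,\eps}(h_U)=\alpha(\eps)\|h_U\|_2^2$, where
$$\alpha(\eps)=\frac{(n-1)(n-2)(n-10)}{n-6}I_4+\frac{8(n+4)}{n-6}I_6 .$$
\item[ii)] $\cB_{p,\eps}(h_B)=2(n+1)I_6\|h_B\|_2^2$.
\item[iii)] $\cB_{p,\eps}(h_Z)\leq\frac n{n-4}\,2(n+1)I_6\|h_Z\|_2^2$.
\end{itemize}
In particular, $\alpha(\eps)$ is comparable to $\beta(\eps)$, and $\alpha(\eps)\geq(n^2-7n-2)I_6$.
\end{lemma}

\begin{proof}
Since $y=Te_0+\sigma\omega$, we have
$$y\wedge dy=\sigma\,e_0\wedge(Td\omega-\omega\,ds)+\sigma^2\omega\wedge d\omega .$$
We use this to compute $\sigma^{-2}h_\W$, the corresponding variation of $g_c$. Products of one-forms below are symmetric. In ii) and iii) we simplify the variation by a gauge of Regge-Wheeler type \cite{RW}. The vector fields used for this are Lipschitz on $S^n$, so they do not affect the TT part.

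\medskip\noindent
i) Here $\sigma^{-2}h_U=\sigma^2U(\omega,d\omega,\omega,d\omega)$. As an endomorphism, $h_U$ is therefore $P^2\hat h$, where $\hat h$ is the tensor \eqref{hW} built from $U$ for the round metric $\hat g$. Since $\hat h\,\partial_s=0$, the tensor $P^2\hat h$ is TT for $\hat g$. Integrating by parts in this metric,
$$\cB_{p,\eps}(h_U)=\int\big(|\nabla P^2|^2+2(n+1)P^4\big)|\hat h|^2 .$$
After integration in $\omega$, the measure $|\hat h|^2dv_{\hat g}$ is proportional to $\hat\sigma^dds$. By \eqref{gradP},
$$\alpha(\eps)=(n^2-7n-2)I_4-\frac{8(n+4)}{n-6}(I_4-I_6),$$
which is the stated expression.

\medskip\noindent
ii) Let $\eta=B(\omega,\omega,d\omega)$. This one-form on $S^{n-1}$ is divergence-free, and $\Lie_{\eta^\sharp}g_S=2B(d\omega,\omega,d\omega)$. Using $(\sigma T)'=2\sigma^3-\sigma$, we find
$$\sigma^{-2}h_B=\sigma T\Lie_{\eta^\sharp}g_S-2\sigma\,ds\,\eta=\Lie_{\sigma T\eta^\sharp}g_c-4\sigma^3ds\,\eta .$$
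So we can replace $h_B$ by the derivative at $\theta=0$ of the smooth metrics
$$\hat g_\theta=\hat\sigma^2\big(ds^2+|d\omega-2\theta\sigma^3\eta^\sharp ds|^2\big).$$
This derivative is trace-free, and its double divergence vanishes because $\dv\eta=0$. It thus differs from its TT part by a Lie derivative of $\hat g$. The functional $\int(R-(n-1)(n-2))\,dv$ is critical at $\hat g$ and invariant under diffeomorphisms. Hence its second order term along $\hat g_\theta$ is $-\frac{\omega_n}4\theta^2\cB_{p,\eps}(h_B)$.

We compute the same term from the slices $\{s=\text{const}\}$. If $\mathrm{II}$ is their second fundamental form, the Gauss equation gives
$$\int R\,dv=\int\big(R_{\rm slice}+(\tr\mathrm{II})^2-|\mathrm{II}|^2\big)\,dv .$$
The volume form, the slice metrics and $\tr\mathrm{II}$ do not depend on $\theta$. The trace-free part of $\mathrm{II}$ has norm $|\theta|\hat\sigma^{-1}\sigma^3|\Lie_{\eta^\sharp}g_S|$. So $\cB_{p,\eps}(h_B)$ is a multiple of $\int\sigma^6\hat\sigma^{n-2}ds$, that is of $I_6$, with a factor independent of $\eps$. The factor is determined at $\eps=1$.

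\medskip\noindent
iii) Let $\varphi=Z(\omega,\omega)$ and $\kappa=\frac{n-1}{n-2}$. On $S^{n-1}$ we have $\nabla^2\varphi=2Z(d\omega,d\omega)-2\varphi g_S$. Therefore
$$\sigma^{-2}h_Z=\varphi\,ds^2-T\,ds\,d\varphi+\frac12(1-\kappa\sigma^2)\nabla^2\varphi+\Big(1-\frac n{n-2}\sigma^2\Big)\varphi\,g_S .$$
With $X=\frac14(1-\kappa\sigma^2)\nabla\varphi-\frac12T(1+\kappa\sigma^2)\varphi\,\partial_s$, this becomes
$$\sigma^{-2}h_Z=\Lie_Xg_c+\Big(1-\frac n{n-2}\sigma^2\Big)\varphi\,g_c+3\kappa\sigma^4\varphi\,ds^2 .$$
We now work in the metric $\hat g$. Let $\xi=d\tanh(s+\tau)=\hat\sigma^2ds$, and define $\Pi f=(f\,\xi\otimes\xi)^{TT}$. By the last formula, the TT part of $h_Z$ is $3\kappa\,\Pi(P^4\hat\sigma^2\varphi)$. We need two facts about $\Pi$.

First, $\nabla\xi$ is pointwise a multiple of $\hat g$, and $\nabla^*\nabla\xi=\xi$. For a TT tensor $\gamma$ this gives $-\Delta(\gamma(\xi,\xi))=(\cL\gamma)(\xi,\xi)$. Taking adjoints,
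\begin{equation}\label{inter}
\cL\Pi=\Pi(-\Delta).
\end{equation}

Second, there is a constant $c_1$, depending only on $n$, such that
\begin{equation}\label{weylnorm}
\int\langle\cL(\cL+n-2)\Pi f,\Pi f\rangle=c_1\int f^2\qquad\text{for all smooth }f=F(s)\varphi .
\end{equation}
To see this, we compute the $L^2$-norm of the linearized Weyl tensor $\dot W$ in two ways. For a TT tensor $\gamma$, two integrations by parts show that $\int|\dot W(\gamma)|^2$ is a non-zero multiple of $\int\gamma_{ij}\nabla_k\nabla_l\dot W_{ikjl}$. The divergence of the Weyl tensor is, up to sign, $(n-3)d^\nabla$ of the Schouten tensor. The Schouten tensor minus half the metric has variation $\frac1{2(n-2)}\cL\gamma$, and $(d^\nabla)^*d^\nabla=\nabla^*\nabla+n=\cL+n-2$ on TT tensors. So $\int|\dot W(\gamma)|^2$ is a non-zero multiple of $\int\langle\cL(\cL+n-2)\gamma,\gamma\rangle$.

On the other hand, $\dot W(\Pi f)=\dot W(f\,\xi\otimes\xi)$, and this variation comes from the metrics $N^2ds^2+g_S$ with $N^2=1+\theta\hat\sigma^2f$. Their slices are round and totally geodesic, and the only other curvature components are $-N^{-1}\nabla_S^2N$. So the norm of their Weyl tensor is a multiple of $N^{-1}|(\nabla_S^2N)^\circ|$, where $\circ$ denotes the trace-free part. In the metric $\hat g$, the norm $|\dot W|$ is thus a multiple of $|F||(\nabla^2\varphi)^\circ|$. Integrating over $S^{n-1}$ proves \eqref{weylnorm}.

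Expanding $f$ in eigenfunctions, \eqref{inter} and \eqref{weylnorm} give
$$\int\langle\cL\Pi f,\Pi f\rangle=c_1\int f(-\Delta+n-2)^{-1}f .$$
For a function $F$ of $s$ we have $-\Delta(F\hat\sigma^2\varphi)=\hat\sigma^2\varphi\,(-\Delta_{S^d}+2(n+1))F$. Fixing the constant at $\eps=1$, we conclude that
$$\cB_{p,\eps}(h_Z)=2(n+1)\|h_Z\|_2^2\cdot3n\int_{S^d}P^4(-\Delta_{S^d}+3n)^{-1}P^4 .$$
Finally, \eqref{lapP} gives
$$(-\Delta_{S^d}+3n)P^3=12P^5+3(n-4)\cosh\tau\,P^4\geq3(n-4)P^4 .$$
By the maximum principle, the last integral is at most $\frac{I_7}{3(n-4)}\leq\frac{I_6}{3(n-4)}$.
\end{proof}

\begin{proof} (\emph{of Proposition \ref{positive}})\\
Decompose $\W_*$ as above, and let $S=|B|^2+2|Z|^2$. This is the squared norm of $\W_*(p,\cdot,\cdot,\cdot)$ on $\R^{n+1}$. We have $\Q\geq-2\cB$, and $\frac{n(n-1)}{(n-2)(n-4)}\leq2$ for $n\geq10$. So Lemma \ref{three} and \eqref{split} give
$$\Q_{p,\eps}(h_*)\geq c_0\big(\alpha(\eps)|U|^2-16(n+1)I_6S\big)\geq c_0\,\alpha(\eps)\Big(|U|^2-\frac{16(n+1)}{n^2-7n-2}S\Big).$$
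By compactness, it is enough to show that at every $p$
\begin{equation}\label{goal}
(n^2-7n-2)|U|^2>16(n+1)S .
\end{equation}
Let $\zeta\in[0,1]$ be the squared length of the component of $p$ in $\R^k$. From \eqref{Wstar} and \eqref{split},
$$S=\frac{2nl}{k-1}\zeta+\frac{2nk}{l-1}(1-\zeta),\qquad|\W_*|^2=\frac{2n(n-1)kl}{(k-1)(l-1)},$$
$$|U|^2=|\W_*|^2-4S+\frac{4(n-3)}{n-2}|Z|^2 .$$
Since $k\leq l\leq k+1$, we have $|\W_*|^2\geq(n-1)S$, and so $|U|^2\geq(n-5)S$. For $n\geq11$ we have $(n^2-7n-2)(n-5)>16(n+1)$, and \eqref{goal} follows.

For $n=10$ we have $k=5$, $l=6$, $|\W_*|^2=270$ and $S=20+10\zeta$. The eigenvalues of $Z$ are $\frac52\zeta-1$, $1-2\zeta$ and $-1$, with multiplicities $4$, $5$ and $1$. Hence $|Z|^2=45\zeta^2-40\zeta+10$ and $|U|^2=\frac{315}2\zeta^2-180\zeta+225$. Therefore
$$28|U|^2-176S=10\,(441\zeta^2-680\zeta+278),$$
which is positive because $340^2=115600<122598=441\cdot278$.
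\end{proof}

\section{Non-Existence of Ground States}

\subsection{Normal Form}

Let $\mathcal N_p$ be the linear space of smooth trace-free symmetric endomorphism fields on $S^n$ which, in stereographic coordinates at $p$, have the form $U_{ikjl}x_kx_l+O(|x|^3)$ for some algebraic Weyl tensor $U$.

\begin{lemma}\label{normal}
Let $\|\gamma\|_{C^4}\leq1$, and assume that $\gamma\in\mathcal N_p$ or that $\eps\geq\frac12$. Then $\Phi_{p,\eps}^*\gamma$ satisfies \eqref{point} with $t=1$, and
$$|\Q_{p,\eps}(\gamma)|\leq C\beta(\eps),\qquad|\cP(\Phi_{p,\eps}^*\gamma)|\leq C\eps^4 .$$
By polarization, the same bounds hold for the associated bilinear maps.
\end{lemma}

\begin{proof}
The case $\eps\geq\frac12$ is clear. If a field is bounded in $C^4$ and vanishes at $p$ to order $j\in\{2,3,4\}$, then its pull-back $h$ by $\Phi_{p,\eps}$ satisfies
\begin{equation}\label{order}
|h|+\varrho|\nabla h|\leq C(\eps/\varrho)^j .
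\end{equation}
For $|x|\leq1/\eps$ this follows from Taylor's formula, since $\varrho$ is comparable to $(1+|x|)^{-1}$ there. On the complement, $\varrho$ is comparable to $\eps$, and $\Phi_{p,\eps}$ is the dilation by $1/\eps$ in the opposite chart.

Write $\gamma=h_U+\gamma'$, where $U$ is chosen so that $\gamma'=O(|x|^3)$. The pull-back of $h_U$ is divergence-free by Lemma \ref{three} i). So \eqref{order} gives \eqref{point}, and also
$$\|\Phi_{p,\eps}^*\gamma\|_{H^1}\leq C\eps^2,\qquad\|\Phi_{p,\eps}^*\gamma'\|_{H^1}\leq C\eps^3 .$$
This proves the bound on $\cP$, and $|\Q_{p,\eps}(\gamma')|\leq C\eps^6$. Lemma \ref{three} i) gives $|\Q_{p,\eps}(h_U)|\leq C\beta(\eps)$.

It remains to bound the mixed term. The field $h_U$ is even under $x\mapsto-x$, so only the even part of $\gamma'$ contributes, and this part is $O(|x|^4)$. Since the pull-back of $h_U$ is TT, the projection onto TT tensors can be omitted in this term. By \eqref{order} with $j=2$ and $j=4$, it is at most $C\eps^6\int\varrho^{-8}\leq C\eps^6$.
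\end{proof}

\noindent
Now let $\gamma$ be any trace-free field which is small in $C^5$. In stereographic coordinates at $p$, the metric $g_\gamma$ is conformal to the matrix $e^\gamma$. There is a unique quadratic form $f$ such that the Ricci tensor of $e^{2f}e^\gamma$ vanishes at $0$. Let $x+\Xi_p(x)$ be the Taylor polynomial of degree three of $x\mapsto\exp_0(e^{-\gamma(0)/2}x)$, for the metric $e^{2f}e^\gamma$. Then $\Xi_p$ depends smoothly and $O(n)$-equivariantly on the two-jet of $\gamma$ at $p$, and it vanishes when this jet does.

Fix a radial cut-off function $\chi$, equal to $1$ near $0$. Fix also a smooth function $\theta(\eps)$, equal to $1$ for $\eps\leq\frac12$ and to $0$ near $\eps=1$. The map
$$\phi_{p,\eps}(x)=x+\theta(\eps)\chi(x)\Xi_p(x)$$
is a diffeomorphism of $S^n$, and $\phi_{p,\eps}^*g_\gamma$ is conformal to $g_{\gamma_{p,\eps}}$ for a unique trace-free field $\gamma_{p,\eps}$. By the expansion of a metric in normal coordinates, $\gamma_{p,\eps}\in\mathcal N_p$ when $\eps\leq\frac12$.

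If $\gamma=t(h_*+\tilde h)$ with $\|\tilde h\|_{C^5}\leq1$, then Taylor's formula gives, uniformly in $(p,\eps)$,
\begin{equation}\label{taylor}
\gamma_{p,\eps}=t(\gamma_1+\gamma_2),\qquad\|\gamma_1\|_{C^4}\leq C,\qquad\|\gamma_2\|_{C^4}\leq C(t+\|\tilde h\|_{C^5}).
\end{equation}
Here $\gamma_1$ is the derivative of $\gamma_{p,\eps}$ at $t=0$ for $\tilde h=0$. It differs from $h_*$ by the trace-free part of a Lie derivative of $g_0$. For $\eps\leq\frac12$, both $\gamma_1$ and $\gamma_2$ belong to $\mathcal N_p$.

\subsection{Conclusion}

\begin{proof} (\emph{of Theorem \ref{thmB}})\\
We claim that $\F>\Y_n$ on the conformal class of $g_\gamma$, where $\gamma=t(h_*+\tilde h)$, whenever $t>0$ and $\|\tilde h\|_{C^5}$ are small enough. Here $\tilde h$ is trace-free, and we require $\tilde h=0$ if $n=10$. Since $\Y\leq\Y_n$ by Theorem \ref{thmA}, the claim implies the theorem.

Suppose that the claim is false. Then there are sequences $t\to0^+$, $\tilde h\to0$ in $C^5$ and $\tilde g\in[g_\gamma]$ with $\F(\tilde g)\leq\Y_n$.

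\medskip\noindent
\emph{Step 1: centering.} We use the argument of Hersch \cite{He}. The diffeomorphisms $\phi_{p,\eps}\circ\Phi_{p,\eps}$ depend continuously on the point $(1-\eps)p$ of the open unit ball. For a fixed $\tilde g$, consider the barycenter of the normalized volume measure of $(\phi_{p,\eps}\circ\Phi_{p,\eps})^*\tilde g$. As $\eps\to0$ it tends to $-p$, uniformly in $p$. By degree theory it vanishes for some $(p,\eps)$, which we now fix.

Up to a constant factor, the pulled-back metric is $g_{h,w}$, with
\begin{equation}\label{bary}
h=\Phi_{p,\eps}^*\gamma_{p,\eps},\qquad\int w=0,\qquad\int y\,(1+w)^{2^*}=0 .
\end{equation}
By \eqref{taylor} and Lemma \ref{normal}, $h$ satisfies \eqref{point}.

\medskip\noindent
\emph{Step 2: convergence.} By \eqref{norms} and the Sobolev inequality, the quadratic form \eqref{Eh} is $1+O(t)$ times that of $g_0$, uniformly in $u$. Hence $Y(S^n,[g_h])\to Y_n$. By Proposition \ref{known} i), the two factors of $\F(g_{h,w})$ in \eqref{factor} are at least $\Lambda_n^{n-2}-o(1)$ and $Y_n-o(1)$. Their product is at most $\Y_n$, so they converge to these values.

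In particular, $1+w$ is a minimizing sequence for the Yamabe quotient of $g_0$. By Lions' theorem \cite{Li}, a normalized minimizing sequence approaches in $H^1$ the set of conformal factors of round metrics. The barycenter condition in \eqref{bary} forces these factors to converge to a constant. Thus $\|w\|_{H^1}\to0$, the volume tends to $\omega_n$, and $\lambda_1(g_{h,w})\to\frac n2$. So Proposition \ref{unif} applies.

\medskip\noindent
\emph{Step 3: the lower bound.} We estimate the three terms in Lemma \ref{hess}. Since $\Q_{p,\eps}(\gamma_1)=\Q_{p,\eps}(h_*)$, Proposition \ref{positive}, \eqref{taylor} and Lemma \ref{normal} give
$$\Q(h)\geq(c-o(1))\,t^2\beta(\eps).$$

The stabilizer of $p$ in $O(k)\times O(l)$ contains the reflections along $(k-1)+(l-1)=n-1$ orthogonal directions. They preserve $h_*$, and all our constructions are equivariant under them. If $\tilde h=0$, then $\cP(h)=0$ by Lemma \ref{hess}. If $n\geq11$, the same argument gives $\cP(\Phi_{p,\eps}^*\gamma_1)=0$, and then $\cP(h)=o(t^2\eps^4)$ by Lemma \ref{normal}. In both cases $\cP(h)=o(t^2\beta(\eps))$.

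Finally, \eqref{bary} gives $|\int yw|\leq C\|w\|_{H^1}^2$. So $w'=w-w_h$ has mean zero, and its projection on the first spherical harmonics is $o(\rho)$. Since the next eigenvalue of $-\Delta$ is larger than $n$,
$$\int|\nabla w'|^2-n(w')^2\geq c\|w'\|_{H^1}^2-o(\rho^2).$$
By \eqref{wh} and \eqref{norms}, we also have $\rho^2\leq C(\|w'\|_{H^1}^2+t^2\eps^6)$. Since $\beta(\eps)\geq\eps^6$, Proposition \ref{unif} and Lemma \ref{hess} now give
$$0\geq\log\big(\F(\tilde g)/\Y_n\big)\geq c\big(t^2\beta(\eps)+\|w'\|_{H^1}^2\big)-o(\rho^2)\geq(c'-o(1))\rho^2,$$
with $c'>0$. As $\rho\geq t\eps^3>0$, this is a contradiction.
\end{proof}

\end{document}
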